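# The Wright–Fisher model with indirect selection at every sex ratio: diffusion approximation with rate, fixation and absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goudenège and Zitt proved a diffusion limit for a Wright–Fisher model with spiteful males when the number $s$ of females per male is less than $1$. They left open the boundary behaviour for $s\ge1$, and with it the approximation of fixation probabilities and absorption times. We settle these questions, with error bounds that are uniform over all sex ratios. If $m$ is the size of the rarer sex, the weak error is $O(1/m)$ uniformly in time, and this order is optimal. Fixation probabilities are approximated within $O(1/m)$, with small relative error even for a single mutant. Mean absorption times are approximated within $O(\log m)$ generations.

## 1. Model and results

### The model

There are $n$ males, a proportion $x$ of them white and the rest black, and $f$ females. Make $f$ uniform draws from the urn of males. Every drawn ball is *marked*. White balls are removed when drawn, and black balls are put back. Let $Z$ be the proportion of white balls among the marked ones. The next generation has white proportion
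$$\frac1n\,\mathrm{Bin}(n,\tilde Z),\qquad \tilde Z=\frac{(1+\beta/n)Z}{1+\beta Z/n}.$$
This defines the Markov chain $(X_k)$ of [GZ]. It is absorbed in $\{0,1\}$ at a time $\tau$.

For $s>0$ and $x\in[0,1)$, define $v=v_s(x)\in(0,1)$ by
$$xv-(1-x)\log(1-v)=s.$$

### Previous results

Goudenège and Zitt [GZ, Theorem 7] show that for fixed $s<1$ and $f=\lfloor sn\rfloor$, the process $X_{\lfloor nt\rfloor}$ converges weakly to the diffusion with generator
$$x(1-x)\Big[\frac1{2v}\,\partial_x^2+\Big(\beta-\frac{v'}{v^2}\Big)\partial_x\Big].\tag{1}$$
They estimate the infinitesimal mean and variance with error $O(n^{-1/2})$ and give no rate for the process. For $s\ge1$ they obtain convergence only until the process comes within a fixed distance of $1$. Their Remark 8 leaves open whether the chain and the diffusion behave alike at that boundary. It notes that this blocks the approximation of absorption probabilities and mean absorption times. I know of no later improvement for this model.

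Related results exist for other chains:

- For classical Wright–Fisher chains, Ethier [E] proved convergence of absorption times and probabilities, and Norman [N] studied uniformity in time.
- Ethier and Norman [EN] gave an error bound of order $1/n$ in the absence of selection. See [CXXZ] for several alleles.
- For Moran models with selection, [GGP] gives bounds with time-dependent constants.
- The frequency-dependent Cannings models of [GY] have exchangeable parental weights, which the present model does not.

### New results

Put $\sigma=\min(s,1)$, $m=\sigma n$, $\nu=v/\sigma$ and $\alpha=\sigma\beta$. Let $Y$ be the diffusion on $(0,1)$ with generator
$$L=x(1-x)\Big[\frac1{2\nu}\,\partial_x^2+\Big(\alpha-\frac{\nu'}{\nu^2}\Big)\partial_x\Big],$$
stopped at its exit time $\tau_Y$. Since $L$ is $\sigma$ times (1), this is the same diffusion with time counted in units of $m$ generations. Let $\Lambda(x)=\mathbb E_x\tau_Y$. The fixation probability $\pi(x)=\mathbb P_x(Y_{\tau_Y}=1)$ is determined by
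$$\pi(0)=0,\qquad \pi(1)=1,\qquad \pi'(x)\propto\nu(x)^2\exp\Big(-2\alpha\int_0^x\nu\Big).$$

**Theorem 1.** There is an absolute constant $c$, and for every $A$ there are constants $C,m_0$, with the following property. For all $s>0$ and all $n,f,\alpha$ with $|f-sn|\le1$, $m\ge m_0$ and $|\alpha|\le A$, and for every $x\in\{0,\frac1n,\dots,1\}$:

**(a)** for every $\varphi\in C^3[0,1]$,
$$\sup_{k\ge0}\big|\mathbb E_x\varphi(X_k)-\mathbb E_x\varphi(Y_{k/m})\big|\le \frac{C\|\varphi\|_{C^3}}m;$$

**(b)** $\displaystyle \big|\mathbb P_x(X_\tau=1)-\pi(x)\big|\le \frac Cm\min\{1,\;x(1-x)(\log m)^c\}$;

**(c)** $\big|\mathbb E_x\tau-m\Lambda(x)\big|\le C\log m$.

In the uniform bound (a), $1/m$ cannot be replaced by $o(1/m)$.

No optimality is claimed for the logarithms in (b) and (c).

**Corollary 2 (all sex ratios).** Let $n,f\to\infty$ with $f/n\to s\in[0,\infty]$. Let $m=\min(n,f)$, keep $\alpha$ fixed, and let $X_0\to x$. Set $\nu\equiv1$ if $s\in\{0,\infty\}$. Then, with the Skorokhod topology on paths,
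$$\big((X_{\lfloor mt\rfloor})_{t\ge0},\ \tau/m,\ X_\tau\big)\Longrightarrow\big(Y,\ \tau_Y,\ Y_{\tau_Y}\big).$$

**Corollary 3 (spite is most favoured at $s=1$).** Let $\beta=0$. A single black mutant fixes with probability
$$\frac{\Psi(s)}n\Big(1+O\Big(\frac{(\log m)^c}{m}\Big)\Big),\qquad \Psi(s)=\frac{\min(s,1)^2}{\int_0^1v_s^2},$$
uniformly in $s$. The function $\Psi$ exceeds $1$, increases strictly on $(0,1]$, and decreases strictly on $[1,\infty)$.

Two difficulties arise for $s\ge1$. First, $v_1'(x)\sim\log\frac1{1-x}$ as $x\to1$, so the drift is not Lipschitz at $s=1$. Second, the negative dependence of marks used in [GZ, §2.2] can fail when $f>n$. With two white balls, one black ball and $f=5$, each white ball stays unmarked with probability $2^{-4}-3^{-5}$, while both do with probability $3^{-5}>2^{-8}$.

Our proof uses none of the estimates of [GZ]. It rests on an exact colour-swapping identity (§3), which yields moment estimates valid up to the boundary.

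## 2. Notation and the coefficients

Write
$$y=1-x,\quad h=xy,\quad u=1-v=e^{-T},\quad \Theta=1+T,\quad \rho=1-xv=y+xu,$$
$$r=\max(y,1-\sigma),\qquad \ell=\log(e/r),\qquad \lambda=(s-x)_+/y .$$
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $A$, and $m$ is always large. We write $a\preceq a'$, or $a=O^*(a')$, if $|a|\lesssim \ell^c a'$ for some absolute constant $c$.

Note that $h\le y\le r$ and $\sqrt r\,\ell^c\lesssim1$. At interior lattice points $mr\ge\frac12$, so there $\ell\lesssim\log m$.

**Lemma 4.** For all $s>0$ and $x\in[0,1)$,
$$1-e^{-1}\le\nu\le1,\qquad s\le T\le\sigma\Theta,\qquad \rho\ge r,\qquad u\le r\ell,\qquad T\le\lambda+\ell .$$
Moreover $v'=u(T-v)/\rho$, and
$$|\nu^{(j)}|\lesssim \ell^jr^{1-j}\ \ (j=1,2,3),\qquad 0<\partial_sv\le1,\qquad |\partial_sv'|\lesssim\ell/r .$$

*Proof.* From $s=xv+yT$ and $v\le T$ we get $v\le s\le T$. This gives the bounds on $\nu$ and $\rho$. Also $T\le v\Theta\le\sigma\Theta$, because $e^{-T}\le1/\Theta$.

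Put $q=T-v$. Then $u=1-s+yq\le r\Theta$. If $u\ge r$, then $\Theta\le\ell$. If $u<r$, then $r=y$, since $u\ge1-\sigma$, and $T=(s-x)/y+xu/y\le\lambda+1$. In both cases $u\le r\ell$ and $T\le\lambda+\ell$.

Put $z=u/\rho\le1$. Since $\Theta\le\ell+\log(1/z)$, we have $z\Theta^j\lesssim\ell^j$. Implicit differentiation gives
$$v'=zq,\qquad \rho q'=vq,\qquad \rho'=-(v+xzq),\qquad \rho z'=z(v-q+xzq),\qquad \partial_sv=z .$$
By induction, $v^{(j)}$ equals $zq\rho^{1-j}$ times a polynomial in $(x,v,z,q)$ of degree at most $j-1$ in $q$. As $q\le\sigma\Theta$, the remaining bounds follow. ∎

Until the last paragraph of §5 we take $s=f/n$. We fix an interior lattice point $x$, with $w=nx$ white and $b=ny$ black balls.

## 3. An exact identity

After the $f$ draws, let $W$ and $B$ be the numbers of marked white and black balls. Put
$$K=W+B\le m,\qquad U=w-W,\qquad \Delta=Z-x=W/K-x .$$
For a marked black ball $j$, let $R_j$ be the number of times it was drawn, minus one. Sums over $j$ run over the marked black balls. Put
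$$R=\sum_jR_j=f-K,\qquad S=\sum_jR_j^2\ge R.$$

Consider an urn in state $(a,k)$: it has $k$ marked balls, of which $a$ are white and hence removed. Distinguish one unmarked black ball. Let $Q$ be the kernel of one more draw, killed if the distinguished ball is drawn:
$$QF(a,k)=\frac{N_1F(a+1,k+1)+N_0F(a,k+1)+(k-a)F(a,k)}{n-a},$$
where $N_1=w-a$ and $N_0=b-1-k+a$.

**Lemma 5.** For every function $F$,
$$n\,\mathbb E[K\Delta\,F(W,K)]=\mathbb E\Big[U\sum_j\big(Q^{R_j}F(W+1,K)-F(W,K)\big)\Big].\tag{2}$$
The integrand on the right is read as $0$ when $U=0$.

The argument is in the spirit of Stein's exchangeable pairs. A similar coupling by a common sequence of labels appears in [GZ, §2.1].

*Proof.* Let $I_i$ indicate that ball $i$ is marked. Then
$$nK\Delta=bW-wB=\sum_{i\text{ white}}\ \sum_{j\text{ black}}\big(I_i(1-I_j)-I_j(1-I_i)\big).$$
The second terms sum to $UB$ and account for $-F(W,K)$ in (2).

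For the first terms, fix $i$ and $j$. Generate the urn from an i.i.d. uniform sequence of labels, skipping white labels that have already appeared. Run a second urn on the same sequence, with the colours of $i$ and $j$ swapped. By symmetry, $\mathbb E[I_i(1-I_j)F]$ is the expectation of $F$ in the swapped urn, on the event that it ends with $j$ marked and $i$ unmarked.

Until $i$ appears, the swapped urn has made at most as many draws as the original. It has made exactly as many if $j$ has not appeared either. So the event above forces the original urn also to end with $j$ marked and $i$ unmarked.

When the original urn ends in this way, the swapped urn is in state $(W+1,K)$ and has $R_j$ draws left, all of which must avoid $i$. By the strong Markov property,
$$\mathbb E[I_i(1-I_j)F(W,K)]=\mathbb E[I_j(1-I_i)\,Q^{R_j}F(W+1,K)].$$
Sum over $i$ and $j$. ∎

Let $d=n-a$ be the size of the urn, and put $\gamma(a,k)=1/(dk(k+1))$. Then
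$$1-\frac td\le Q^t1\le1,\qquad \Big(1-\frac td-\frac{2t}k\Big)\gamma\le Q^t\gamma\le\gamma .\tag{3}$$
Indeed, the urn loses at most one ball per draw, so for $t\le d$ the survival probability is at least $\prod_{i<t}(1-\frac1{d-i})=1-t/d$. During $t$ draws, $\gamma$ is multiplied by at least $(k/(k+t))^2$. Finally, one draw is survived with probability $(d-1)/d$ and multiplies $\gamma$ by at most $d/(d-1)$, so $Q\gamma\le\gamma$. (If $d=1$, then $Q=0$.)

## 4. Fluctuations of the urn

Let $g(a)=a/(a+b)$ and $G=g(U)$, so that $U/n\le G\le x$. Define
$$\xi=U-wu,\qquad \eta=B-bv,\qquad \varepsilon=K-nv=\eta-\xi .$$
Then
$$K\Delta=-y\xi-x\eta.\tag{4}$$

**Lemma 6.** The following bounds hold:
$$\Theta^2\,\mathbb EG\preceq x,\qquad \Theta^2\,\mathbb E\xi^2\preceq hm,\qquad \Theta^2|\mathbb E\xi|\preceq h/r,\qquad \mathbb E[GS]\preceq hm,\tag{5}$$
$$|\mathbb E\eta|\preceq y,\qquad \mathbb E\eta^2\preceq ym,\qquad \Theta^2\,\mathbb E[G(\eta^2+\varepsilon^2)]\preceq hm,\tag{6}$$
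$$\|\xi\|_6^2\preceq hm+1,\qquad \|\eta\|_6^2\preceq ym+1.\tag{7}$$
For every function $\psi$ on the range of $U$,
$$|\mathrm{Cov}(\psi(U),\eta)|,\ |\mathrm{Cov}(\psi(U),\varepsilon)|\le \mathrm{Lip}(\psi)\,\mathbb E\xi^2.\tag{8}$$

*Proof.* **Step 1: comparison with the fluid limit.** Let $U_k$ be the number of white balls left after $k$ draws. Then
$$U_{k+1}=U_k-g(U_k)+M_{k+1}-M_k,$$
where $M$ is a martingale with $M_0=0$ and increments bounded by $1$.

Let $\bar U_t$ solve $\frac{d}{dt}\bar U_t=-g(\bar U_t)$ with $\bar U_0=w$. Then $\bar U_t=we^{-T_t}$, where $w(1-e^{-T_t})+bT_t=t$. In particular $\bar U_f=wu$. For $k\le f$, both $U_k+b$ and $\bar U_k+b$ are at least $nr$.

Write $\bar g_k=g(\bar U_k)$ and $e_k=\bar U_{k+1}-\bar U_k+\bar g_k$. Then
$$0\le e_k\le\bar g_k-\bar g_{k+1}\le\bar g_k/b,\qquad \sum_{k<f}e_k\le x-\bar g_f=hv/\rho\le\min(1,h/r).$$
The difference $\xi_k=U_k-\bar U_k$ satisfies
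$$\xi_{k+1}=(1-c_k)\xi_k+M_{k+1}-M_k-e_k,\qquad c_k=\frac{(1-g(U_k))(1-\bar g_k)}b\in[0,1].\tag{9}$$
Solving (9) and summing by parts gives $|\xi_k|\le2\max_{i\le f}|M_i|+\sum_ie_i$.

The bracket of $M$ has increments $g(U_k)(1-g(U_k))$. At every time, the conditional expectation of the sum of the remaining increments is $O(hm\ell)$:

- If $s<\frac12$, there are $m$ increments, each at most $x\cdot2y$.
- If $s\ge\frac12$, it equals the conditional expectation of the sum of $b/(U_k+b)$ over the remaining white draws. That sum is at most $b\log(1/r)\le2bx\ell$.

Expanding the cube and conditioning successively gives $\|\langle M\rangle_f\|_3\lesssim hm\ell$. We now apply Doob's inequality and the Burkholder–Rosenthal inequality $\|\max|M|\|_6^2\lesssim\|\langle M\rangle_f\|_3+1$ (see [B]). For all $k\le f$,
$$\mathbb E\xi_k^2\lesssim hm\ell,\qquad \|\xi_k\|_6^2\lesssim hm\ell+1.\tag{10}$$

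For the mean, use the exact expansion
$$g(U_k)-\bar g_k=g'(\bar U_k)\xi_k-\frac{b\,\xi_k^2}{(U_k+b)(\bar U_k+b)^2}.$$
It gives
$$|\mathbb E\xi_{k+1}|\le\Big(1-\frac{(1-\bar g_k)^2}{b}\Big)|\mathbb E\xi_k|+\frac{\mathbb E\xi_k^2}{(\bar U_k+b)^2}+e_k.\tag{11}$$
Since $dt=(\bar U_t+b)\,dT_t$, we have $\sum_{i<k}(\bar U_i+b)^{-2}\le T_k/(nr)$. Hence
$$|\mathbb E\xi_k|\lesssim h\ell(1+T_k)/r.\tag{12}$$

The number of black draws is $J=f-W=bT+\xi$. Given $U$, these draws are i.i.d. uniform among the black balls. In particular $\mathbb E[S\mid U]\le J+J^2/b$.

**Step 2: proof of (5) when $\lambda\le12\ell$.** Here $\Theta\lesssim\ell$. The first three bounds follow from $G\le x$, (10) and (12). For the last, $T\preceq\sigma$ gives
$$\mathbb E[J+J^2/b]\preceq ym+h/r+hm/b\lesssim ym.$$

**Step 3: proof of (5) when $\lambda>12\ell$.** Now $s>1$, $m=n$, $r=y$ and $\Theta\le2\lambda$. Consequently
$$\Theta^2y^{-3}e^{-\lambda/3}\lesssim1.\tag{13}$$
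For $w\le k\le f$ put $\lambda_k=(k-w)/b$, so that $\lambda_f=\lambda$. From $T_k=\lambda_k+\bar U_k/b$ we get $\lambda_k\le T_k\le\lambda_k+\ell$, as in Lemma 4.

A given white ball survives $k$ draws only if at least $k-w$ black draws precede it. This has probability $(b/(b+1))^{k-w}\le2^{-\lambda_k}$. Thus
$$\mathbb Eg(U_k)\le(x/y)2^{-\lambda_k},\qquad \bar g_k\le(x/y)2^{-\lambda_k}.\tag{14}$$

Square (9) and use $1-c_k\le1-1/b+(g(U_k)+\bar g_k)/b$ and $|\xi_k|\le w$. By (10) and (14),
$$\begin{aligned}\mathbb E\xi_{k+1}^2-(1-\tfrac1b)\mathbb E\xi_k^2&\le\tfrac1b\|g(U_k)+\bar g_k\|_2\|\xi_k\|_4^2+2we_k+e_k^2+\mathbb Eg(U_k)\\&\lesssim xy^{-2}e^{-\lambda_k/3}.\end{aligned}$$
If a sequence satisfies $a_w\le D$ and $a_{k+1}\le(1-\frac1b)a_k+\frac Dbe^{-\lambda_k/3}$, then $a_k\le2De^{-\lambda_k/3}$ by induction. Therefore
$$\mathbb E\xi_k^2\lesssim bxy^{-2}e^{-\lambda_k/3}.$$
Inserting this, (12) and (14) into (11) gives
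$$|\mathbb E\xi_{k+1}|-(1-\tfrac1b)|\mathbb E\xi_k|\lesssim b^{-1}xy^{-2}e^{-\lambda_k/3}.$$
The same induction yields $|\mathbb E\xi|\lesssim xy^{-2}e^{-\lambda/3}$. Finally,
$$\mathbb E[GS]\le(f+f^2/b)\,\mathbb EG\lesssim nx\Theta^2y^{-2}2^{-\lambda}.$$
Now (13) gives (5).

**Step 4: the black balls.** Apply (2) with $F=1$ and use (3). Since $U/(U+b-1)\le2G$ when $U\ge1$, we get $|\mathbb E[K\Delta]|\le2\mathbb E[GS]/n\preceq h$. By (4) and (5), $|\mathbb E\eta|\preceq y$.

We have $\mathbb E[B\mid U]=\chi(J)$, where $\chi(i)=b(1-(1-1/b)^i)$ has increments in $[0,1]$. So $\mathbb E[\eta\mid U]$ and $\mathbb E[\varepsilon\mid U]$ are $1$-Lipschitz in $U$. Writing covariances with an independent copy of $U$ proves (8). Similarly $\|\chi(J)-\mathbb E\chi(J)\|_p\le2\|\xi\|_p$.

Given $U$, the variable $B-\chi(J)$ is sub-Gaussian with variance proxy $O(\min(J,b))$. The bound $J$ is the bounded differences inequality. The bound $b$ is Hoeffding's inequality for the negatively associated occupancy indicators of i.i.d. draws [DR].

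If $s\ge\frac12$, then $b\le2ym$. If $s<\frac12$, then $J$ is stochastically dominated by $\mathrm{Bin}(m,\min(1,2y))$. Together with (10), this proves (7) and $\mathbb E\eta^2\preceq ym$.

For the last bound in (6), by (5) it suffices to treat $\Theta^2\mathbb E[G\eta^2]$. If $\lambda\le12\ell$, use $G\le x$. Otherwise $ym\ge1$, and Cauchy–Schwarz applies with (7), (13) and $\|G\|_2\le(x\,\mathbb EG)^{1/2}\le xy^{-1/2}2^{-\lambda/2}$. ∎

Let $\mathcal G=\{K\ge m/4\}$. For some absolute $c'>0$,
$$\mathbb P(\mathcal G^c)\lesssim ye^{-c'm},\qquad\text{and, if } f\le n,\quad \mathbb P(\mathcal G^c,\,W\ge1)\lesssim xe^{-c'm}.\tag{15}$$
Indeed, on $\mathcal G^c$ at least $3m/4$ of the first $m$ draws hit an already marked ball while fewer than $m/4$ balls are marked. Each draw does so with conditional probability at most $\min(4y/3,1/3)$. Take a union bound over the set of such draws, and note that $2\cdot3^{-3/4}<1$. For the second bound, also sum over the position of one white draw, which has conditional probability at most $x$.

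## 5. Moments of one generation

**Proposition 7.**
$$\mathbb E\Delta=-\frac{hv'}{nv^2}+O^*\Big(\frac h{m^2r}\Big),\qquad \mathbb E\Delta^2=\frac{hu}{nv}+O^*\Big(\frac h{m^2}\Big),$$
$$|\mathbb E\Delta^3|\lesssim\frac h{m^2},\qquad \mathbb E\Delta^4\lesssim\frac{h^2}{m^2}+\frac h{m^3}.$$

*Proof.* **Step 1: the action of $Q$.** For a state $(a,k)$ with $k\ge m/4$, write $D=a/k-x$. Since $kD=x(b-k+a)-y(w-a)$,
$$|D|\le\min(1,4h/\sigma)\lesssim r.\tag{16}$$
A new white mark changes $D$ by $\iota_1=(y-D)/(k+1)$. A new black mark changes it by $\iota_0=-(x+D)/(k+1)$. We have
$$N_1\iota_1+N_0\iota_0=\frac{x+D-nD}{k+1},\qquad N_1\iota_1^2+N_0\iota_0^2\lesssim\frac{nr}{k^2}.$$
Let $F_p=D^p/k$. Using $N_0+N_1=n-k-1$,
$$(n-a)(Q-I)F_p=-\frac{nD^p}{k(k+1)}+\frac1{k+1}\sum_{i=0,1}N_i\big((D+\iota_i)^p-D^p\big).$$
Hence
$$\begin{gathered}(Q-I)F_0=-n\gamma,\qquad (Q-I)F_1=-n\gamma\,\big(2D+O(1/m)\big),\\ |(Q-I)F_2|\lesssim n\gamma\,(D^2+r/m).\end{gathered}\tag{17}$$

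**Step 2: reduction to two random variables.** Identity (2) with $F=F_p$ reads
$$\mathbb E\Delta^{p+1}=\mathbb E\Big[\frac{UB}{nK}\big((\Delta+\tfrac1K)^p-\Delta^p\big)+\frac Un\sum_j\sum_{t<R_j}Q^t(Q-I)F_p(W+1,K)\Big].$$
In the form (2), this integrand is visibly at most $2UB/(nK)\le2x$ in absolute value. So $\mathcal G^c$ contributes $O(he^{-c'm})$.

On $\mathcal G\cap\{U\ge1\}$, the urn size in state $(W+1,K)$ is $U+b-1\ge nr/2$. By (3),
$$U\,Q^t\gamma(W+1,K)=\frac G{K^2}\Big(1+O\Big(\frac{t+1}{mr}\Big)\Big),\qquad U\,Q^t\gamma(W+1,K)\le\frac{2G}{K^2}.$$
After $t$ steps from $(W+1,K)$ we have $D=\Delta+O((t+1)/m)$. By (16), also $D^2=\Delta^2+O(r(t+1)/m)$. Put
$$\Gamma_1=\frac{GR}{K^2}\mathbf 1_{\mathcal G},\qquad \Gamma_2=\frac{UB}{nK^2}\mathbf 1_{\mathcal G}.$$
Now use (16), (17), $\sum_j\sum_{t<R_j}(t+1)\le S$ and $\mathbb E[GS]\preceq hm$. We obtain
$$\mathbb E\Delta=-\mathbb E\Gamma_1+O^*\big(h/(m^2r)\big),\tag{18}$$
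$$\mathbb E\Delta^2=\mathbb E\Gamma_2-2\mathbb E[\Delta\Gamma_1]+O^*(h/m^2),\tag{19}$$
$$|\mathbb E\Delta^3|\preceq|\mathbb E[\Delta\Gamma_2]|+\mathbb E\Gamma_2/m+\mathbb E[\Delta^2\Gamma_1]+rh/m^2.\tag{20}$$

**Step 3: estimates for $\Gamma_1$ and $\Gamma_2$.** Their values at $\xi=\eta=0$ are
$$\bar\Gamma_1=\frac{hv'}{nv^2}\preceq\frac hm,\qquad \bar\Gamma_2=\frac{hu}{nv}\preceq\frac{hr}m .$$
We claim that
$$|\mathbb E\Gamma_1-\bar\Gamma_1|\preceq\frac h{m^2r},\qquad |\mathbb E\Gamma_2-\bar\Gamma_2|\preceq\frac h{m^2},\qquad \|\Gamma_i-\bar\Gamma_i\|_2\preceq\frac{\sqrt{hm}}{m^2}.\tag{21}$$

Recall that $nv\in[0.6m,m]$ and $f/m\le\Theta$. Taylor's formula gives
$$\frac{f-K}{K^2}\mathbf 1_{\mathcal G}=H_0+H_1\varepsilon+O\Big(\frac{\Theta\varepsilon^2}{m^3}\Big),$$
$$\frac B{K^2}\mathbf 1_{\mathcal G}=\frac y{nv}+\frac{\eta-2y\varepsilon}{(nv)^2}+O\Big(\frac{\eta^2+\varepsilon^2}{m^3}\Big).$$
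Here $H_0=b(T-v)/(nv)^2\lesssim\Theta y/m$ and $H_1=O(\Theta/m^2)$ are deterministic. Both expansions also hold off $\mathcal G$, because there $|\varepsilon|\gtrsim m$.

On the relevant range, $|g'|\le1/(nr)$ and $|g''|\le2/(nr)^2$. Multiply the expansions by $G$ and $U/n$ respectively, and use (8):
$$\begin{aligned}|\mathbb E\Gamma_1-\bar\Gamma_1|\lesssim{}&\frac{\Theta y}m\Big(\frac{|\mathbb E\xi|}{nr}+\frac{\mathbb E\xi^2}{(nr)^2}\Big)+\frac\Theta{m^2}\Big(\mathbb EG\,|\mathbb E\varepsilon|+\frac{\mathbb E\xi^2}{nr}\Big)+\frac{\Theta\,\mathbb E[G\varepsilon^2]}{m^3},\\
|\mathbb E\Gamma_2-\bar\Gamma_2|\lesssim{}&\frac{y|\mathbb E\xi|}{nm}+\frac{x|\mathbb E\eta|+h|\mathbb E\varepsilon|+\mathbb E\xi^2/n}{m^2}+\frac{\mathbb E[G(\eta^2+\varepsilon^2)]}{m^3}.\end{aligned}$$
Since $|\eta|,|\varepsilon|\le m$, we also have
$$|\Gamma_i-\bar\Gamma_i|\lesssim\Theta\big(|\xi|+G|\eta|+G|\varepsilon|\big)/m^2.$$
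Lemma 6, which in particular gives $|\mathbb E\varepsilon|\preceq y/r$, now yields (21).

**Step 4: the first three moments.** The formula for $\mathbb E\Delta$ follows from (18) and (21). With (15), it gives $|\mathbb E[\Delta\mathbf 1_{\mathcal G}]|\preceq y/m$. Hence, for $i=1,2$,
$$|\mathbb E[\Delta\Gamma_i]|\preceq\frac{hr}{m^2}+\|\Delta\mathbf 1_{\mathcal G}\|_2\frac{\sqrt{hm}}{m^2}.\tag{22}$$
By (4) and Lemma 6, $\|\Delta\mathbf 1_{\mathcal G}\|_2^2\preceq h/m$. So (19), (21) and (22) prove the formula for $\mathbb E\Delta^2$.

That formula improves the last bound to $\mathbb E\Delta^2\preceq hr/m$. Then (22) gives $|\mathbb E[\Delta\Gamma_2]|\preceq\sqrt r\,h/m^2$. Also $\mathbb E\Gamma_2\preceq hr/m$, and by (16),
$$\mathbb E[\Delta^2\Gamma_1]\lesssim\bar\Gamma_1\mathbb E\Delta^2+r\|\Delta\|_2\|\Gamma_1-\bar\Gamma_1\|_2\preceq rh/m^2.$$
So (20) gives $|\mathbb E\Delta^3|\preceq\sqrt r\,h/m^2$, and the factor $\sqrt r$ absorbs the power of $\ell$.

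**Step 5: the fourth moment.** Suppose $hm\ge\frac14$. By (4), (7) and (15), $\mathbb E\Delta^6\preceq(h/m)^3$. Therefore
$$\mathbb E\Delta^4\le(\mathbb E\Delta^2\,\mathbb E\Delta^6)^{1/2}\preceq\sqrt r\,h^2/m^2,$$
which suffices.

Suppose $hm<\frac14$. Then $s<\frac12$, because $h\ge1/(2n)$.

- If $x\le\frac12$, use $|\Delta|\le x+4W/m+\mathbf 1_{\mathcal G^c\cap\{W\ge1\}}$, where $W$ is dominated by $\mathrm{Bin}(m,x)$.
- If $x>\frac12$, use $|\Delta|\le y+4B/m+\mathbf 1_{\mathcal G^c}$, where $B$ is dominated by $\mathrm{Bin}(m,2y)$.

In each case the binomial variable has fourth moment $O(hm)$. With (15), $\mathbb E\Delta^4\lesssim h/m^3$. ∎

**Proposition 8.** Under the hypotheses of Theorem 1, at every interior lattice point, $\delta=X_1-x$ satisfies
$$\mathbb E\delta=\frac hm\Big(\alpha-\frac{\nu'}{\nu^2}\Big)+O^*\Big(\frac h{m^2r}\Big),\qquad \mathbb E\delta^2=\frac h{m\nu}+O^*\Big(\frac h{m^2}\Big),$$
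$$|\mathbb E\delta^3|\lesssim\frac h{m^2},\qquad \mathbb E\delta^4\lesssim\frac{h\bar h}{m^2},\qquad\text{where }\bar h=h+\frac1m .$$

*Proof.* Proposition 7 gives $|\mathbb E\Delta|\preceq h/m$ and $\mathbb E\Delta^2\lesssim h/m$. Since $h(Z)=h+(1-2x)\Delta-\Delta^2$, we get $\mathbb Eh(Z)=h+O^*(h/m)$.

Write $\tilde\Delta=\tilde Z-x=\Delta+\theta(Z)$, where $\theta(Z)=\alpha h(Z)/(m+\alpha Z)$. We have $\theta(Z)=\theta(x)+O(|\Delta|/m)$ and $|\theta(x)|\lesssim h/m$. Therefore
$$\mathbb E\tilde\Delta=\mathbb E\Delta+\frac{\alpha h}m+O^*\Big(\frac h{m^2}\Big),\qquad \mathbb E\tilde\Delta^p=\mathbb E\Delta^p+O\Big(\frac h{m^2}\Big)\quad(p=2,3),$$
and $\mathbb E\tilde\Delta^4\lesssim h\bar h/m^2$. It follows that
$$\mathbb Eh(\tilde Z)=h+O^*(h/m),\qquad \mathbb E[\tilde\Delta\,h(\tilde Z)]=O(h/m),\qquad \mathbb E[h(\tilde Z)^2]\lesssim h\bar h.\tag{23}$$

Given $\tilde Z$, the binomial noise $\delta-\tilde\Delta$ is centred with variance $h(\tilde Z)/n$. Its third moment is $O(h(\tilde Z)/n^2)$, and its fourth moment is $O(h(\tilde Z)^2/n^2+h(\tilde Z)/n^3)$. Expanding, and using $\frac{hu}{nv}+\frac hn=\frac h{m\nu}$, proves the proposition for $s=f/n$.

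Finally, let $s$ move by at most $1/n$, keeping the chain fixed. Then $m$ and $r$ change by bounded factors, and $\alpha/m=\beta/n$ does not change. By the bounds on $\partial_s$ in Lemma 4, $hv'/(nv^2)$ changes by $O^*(h/(m^2r))$ and $h/(nv)$ changes by $O(h/m^2)$. ∎

## 6. Fixation and absorption

Put $\kappa=\pi''/\pi'=2\nu'/\nu-2\alpha\nu$. Then
$$LF=\frac h{2\nu}(F''-\kappa F')=\frac{h\pi'}{2\nu}\Big(\frac{F'}{\pi'}\Big)'.\tag{24}$$
By Lemma 4, $\pi'\asymp1$ and $|\kappa^{(j)}|\preceq r^{-j}$ for $j=0,1,2$.

By (24), the equation $LF=-1$ has a solution that is continuous on $[0,1]$ and vanishes at both ends. Itô's formula identifies it with $\Lambda$. In particular $\tau_Y<\infty$ almost surely, and $L\pi=0$ justifies the formula for $\pi$ in §1. Integrating and differentiating (24) gives
$$|\Lambda'|\lesssim\log(1/h),\qquad |\Lambda^{(j)}|\lesssim h^{1-j},\qquad |\pi^{(j)}|\preceq r^{2-j}\qquad(j=2,3,4).\tag{25}$$

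### The one-step error

Let $\Pi$ be the transition operator of the chain, and put $\mathcal EF=\Pi F-F-LF/m$. For $F\in C[0,1]\cap C^4(0,1)$, Taylor's formula and Proposition 8 give, at interior lattice points,
$$m^2|\mathcal EF|\lesssim\ell^c\,\frac hr|F'|+\ell^ch|F''|+h|F'''|+h\bar h\,F^*,\tag{26}$$
where
$$F^*(x)=\sup_{x'\in[0,1]}\int_0^1(1-t)^3|F''''(x_t)|\,dt,\qquad x_t=x+t(x'-x).$$
We have $h(x_t)\ge(1-t)h(x)$ and $r(x_t)\ge(1-t)r(x)$. So any bound on $|F''''|$ by a sum of terms $\ell^ch^{-a}$ or $\ell^cr^{-a}$, with $c\ge0$ and $0\le a\le3$, also holds for $F^*$ up to a constant. The same argument at second order shows that
$$|F'|\lesssim\log(1/h)\ \text{ and }\ |F''|\lesssim1/h\quad\Longrightarrow\quad|\Pi F-F|\lesssim1/m.\tag{27}$$
Since $\bar h\lesssim r$ at interior lattice points, (25) and (26) give
$$|\Pi\pi-\pi|\preceq\frac h{m^2r}\lesssim\frac h{m^2\bar h}.\tag{28}$$

### Occupation bounds

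**Lemma 9.** For every starting point $x$,
$$\frac1m\,\mathbb E_x\sum_{k<\tau}(h\bar h^{-a})(X_k)\lesssim\begin{cases}h(x)\log m,&a=1,\\ 1,&a=3/2,\\ \log m,&a=2,\end{cases}\tag{29}$$
and
$$\mathbb E_x\#\{k<\tau:\ h(X_k)<1/m\}\lesssim1.\tag{30}$$
In particular $\mathbb E_x\tau<\infty$.

*Proof.* Let $\Phi''=-\bar h^{-a}$ with $\Phi(0)=\Phi(1)=0$. Then $\Phi$ is concave, nonnegative and symmetric about $\frac12$. Moreover
$$|\Phi'|\lesssim\bar h^{1-a}\log m,\qquad \Phi\le\int_0^1h\bar h^{-a}.$$
Since $h\circ\pi\asymp h$, the function $V=\Phi\circ\pi$ is bounded by a constant times the right side of (29).

For a large constant $C_1$, Proposition 8 gives
$$\mathbb E[\delta^2;\,|\delta|\le C_1\bar h]\ge\mathbb E\delta^2-\frac{\mathbb E\delta^4}{(C_1\bar h)^2}\gtrsim\frac hm.$$
On the event $|\delta|\le C_1\bar h$, we have $-\Phi''\gtrsim\bar h(x)^{-a}$ between $\pi(x)$ and $\pi(X_1)$. Use Taylor's formula on this event, concavity off it, and (28). For constants $c_1,C_2>0$,
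$$\Pi V-V\le\Big(\frac{C_2(\log m)^{c+1}}m-c_1\Big)\frac{h\bar h^{-a}}m .$$
For large $m$ the bracket is at most $-c_1/2$. Summing along the chain proves (29).

For (30), it suffices to show that from any state with $h<1/m$ the chain is absorbed in one step with probability bounded below.

If $s<\frac12$, all $f\le m+1$ draws have the majority colour with probability at least $(1-O(1/m))^{m+1}$.

If $s\ge\frac12$, then (23) and Markov's inequality give $h(\tilde Z)=O(1/n)$ with probability at least $\frac12$. In that case the binomial sample is monochromatic with probability at least $(1-O(1/n))^n$. ∎

### Proof of Theorem 1(b)

Optional stopping gives
$$\mathbb P_x(X_\tau=1)-\pi(x)=\mathbb E_x\sum_{k<\tau}(\Pi\pi-\pi)(X_k).$$
Insert (28). The bound $\ell^c\lesssim\bar h^{-1/2}$ and (29) with $a=3/2$ give $O(1/m)$. The bound $\ell\lesssim\log m$ and (29) with $a=1$ give $O(h(x)(\log m)^{c+1}/m)$. ∎

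### Proof of Theorem 1(c)

Optional stopping gives
$$\frac{\mathbb E_x\tau}m-\Lambda(x)=\mathbb E_x\sum_{k<\tau}\mathcal E\Lambda(X_k).$$
Where $h\ge1/m$, (25) and (26) give $|\mathcal E\Lambda|\lesssim1/(m^2h)\lesssim h\bar h^{-2}/m^2$. Where $h<1/m$, (27) gives $|\mathcal E\Lambda|\lesssim1/m$. By (29) with $a=2$ and (30), the sum is $O((\log m)/m)$. ∎

## 7. The time-uniform rate

Let $P_t$ be the semigroup of $Y$. We need derivative bounds that are uniform in $s$, although the drift is not uniformly Lipschitz.

**Lemma 10.** Let $\|\varphi\|_{C^3}\le1$, $t>0$, $F=P_t\varphi$ and $\omega=1+t^{-3/4}$. Then $F\in C[0,1]\cap C^4(0,1)$, $\partial_tF=LF$ and $\partial_t^2F=L^2F$. Moreover
$$|F'|+h|F''|+|LF|\lesssim1,\qquad |L^2F|\lesssim\omega,$$
$$|F''|+h|F'''|+h^2|F''''|\lesssim\ell^c+\omega.$$

*Proof.* Let $\mu(dx)=2\nu\,dx/(h\pi')$. Let $\mathcal H=H_0^1(0,1)$, with $\|\psi\|_{\mathcal H}^2=\int\psi'^2/\pi'$. By (24), this is the quadratic form of $-L$ on $L^2(\mu)$.

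We have $|\psi|\lesssim\sqrt h\,\|\psi\|_{\mathcal H}$. So $\mathcal H$ embeds compactly in $L^2(\mu)$, by Arzelà–Ascoli and dominated convergence. Hence $L^2(\mu)$ has an orthonormal basis of functions $\psi_j\in\mathcal H$ with $L\psi_j=-\zeta_j\psi_j$ and $\zeta_j>0$, and this basis is also complete and orthogonal in $\mathcal H$.

Each $\psi_j$ is smooth in $(0,1)$, continuous on $[0,1]$ and zero at the ends. Itô's formula therefore gives $P_t\psi_j=e^{-\zeta_jt}\psi_j$. Convergence in $\mathcal H$ implies uniform convergence, so $P_t$ acts on $\mathcal H$ through this expansion.

Write $\varphi=\varphi(0)+(\varphi(1)-\varphi(0))\pi+\varphi_0$, with $\varphi_0\in\mathcal H$. The first two terms are fixed by $P_t$ and annihilated by $L$. By (24), $L\varphi$ vanishes at both ends and $|(L\varphi)'|\lesssim\log^c(e/y)$. Thus $\|L\varphi\|_{\mathcal H}\lesssim1$. The spectral expansion now gives the time derivatives, and
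$$\|LF\|_{\mathcal H}\lesssim1,\qquad \|L^2F\|_{L^2(\mu)}\lesssim t^{-1/2},\qquad \|L^2F\|_{\mathcal H}\lesssim t^{-1}.$$
For $\psi\in\mathcal H$, integrating $(\psi^2)'$ from the nearer endpoint shows that $\psi^2\lesssim\sqrt h\,\|\psi\|_{L^2(\mu)}\|\psi\|_{\mathcal H}$. Therefore
$$|LF|\lesssim h^{1/2},\qquad |L^2F|\lesssim t^{-3/4}h^{1/4}.$$

By (24), $(F'/\pi')'$ has $L^1$ norm $O(1)$. As $|F|\le1$, this gives $|F'|\lesssim1$, and then $|F''|\lesssim1/h$.

Apply the same argument to $LF$, whose derivative vanishes somewhere by Rolle's theorem. We get
$$|(LF)'|\lesssim\omega,\qquad |LF|\lesssim\omega h,\qquad |(LF)''|\lesssim\omega/h.$$
So the $j$th derivative of $2\nu LF/h$ is $O(\omega h^{-j})$ for $j=0,1,2$. The remaining bounds follow from $F''=\kappa F'+2\nu LF/h$ and its first two derivatives, using $h\ell^c\lesssim1$. ∎

### Proof of Theorem 1(a)

Let $\|\varphi\|_{C^3}\le1$. We use the classical telescoping identity (compare [EN])
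$$\Pi^k\varphi-P_{k/m}\varphi=\sum_{j=0}^{k-1}\Pi^{k-1-j}E_j,\qquad E_j=(\Pi-P_{1/m})P_{j/m}\varphi.$$
Each $E_j$ vanishes at $0$ and $1$. By (27) and Lemma 10, $|E_j|\lesssim1/m$ at all lattice points, for all $j\ge0$.

For $j\ge1$, Taylor's formula in time gives $E_j=\mathcal EP_{j/m}\varphi+O(\omega/m^2)$, with $\omega$ evaluated at $t=j/m$. Where $h\ge1/m$, (26) and Lemma 10 therefore yield
$$m^2|E_j|\lesssim\ell^c+(j/m)^{-3/4}\lesssim h\bar h^{-3/2}+(j/m)^{-3/4}\mathbf 1_{\{j\le m\}}.$$
The telescoping sum thus splits into four contributions, each $O(1/m)$ uniformly in $k$:

- the term $j=0$;
- the visits to $\{0<h<1/m\}$, by (30);
- the terms $h\bar h^{-3/2}/m^2$, by (29);
- the sum $m^{-2}\sum_{1\le j\le m}(j/m)^{-3/4}$.

This proves (a).

**Optimality.** Take $\alpha=0$, $\varphi=h$ and $k=n$. Let $f=sn\to\infty$ with $n$ fixed, so that $m=n$. All males are marked with probability tending to one, so $\mathbb E_xh(X_n)\to(1-1/n)^nh(x)$.

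On the other hand, $\nu\to1$ and $h\nu'\le Te^{-T}\to0$ uniformly. Hence $Lh\to-h$ uniformly, and $\mathbb E_xh(Y_1)\to e^{-1}h(x)$. For $x$ near $\frac12$, the two limits differ by an amount of order $1/n$. ∎

## 8. Proofs of the corollaries

**Proof of Corollary 2.** Extend the coefficients of $L$ by zero at $0$ and $1$. They depend continuously on $s\in[0,\infty]$ in the supremum norm, for the following reasons.

- They are $O(h\log(e/y))$ uniformly in $s$, and jointly continuous for $x\in(0,1)$ and $0<s<\infty$.
- The limit $s\to\infty$ was treated just above.
- As $s\to0$, we have $\nu\to1$ and $0\le\nu'\le T^2/(2s)\to0$ uniformly.

By Proposition 8, $m\mathbb E\delta$ and $m\mathbb E\delta^2$ converge uniformly to the limiting drift and variance, and $m\mathbb E\delta^4\to0$. By the standard criterion [SV, §11.2], the rescaled chains are tight, and every limit point $Y^*$ is continuous and solves the martingale problem for $L$. The coefficients are smooth and nondegenerate in $(0,1)$. So $Y^*$, stopped at its exit time $\tau^*$, has the law of $Y$.

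Realise the convergence almost surely along a subsequence. Let $\tau^{(a)}$ be the first generation with $h(X_k)\le a$. For every $a>0$,
$$\liminf\tau/m\ge\tau^*\ge\limsup\tau^{(a)}/m.$$
Theorem 1(c), (25) and the Markov property give
$$\frac{\mathbb E[\tau-\tau^{(a)}]}m\lesssim a\log\frac1a+\frac{\log m}m$$
for small $a$. Hence $\tau/m\to\tau^*$ in probability. The chain is constant after $\tau$, so $Y^*$ is constant after $\tau^*$. The joint convergence follows. ∎

**Proof of Corollary 3.** First, $\nu(1^-)=1$. For $s<1$ this follows from $s=xv+yT$ with $T$ bounded. For $s\ge1$ it follows from $u\le r\ell$. By Lemma 4, then, $1-\nu\lesssim y\log(e/y)$.

For $\alpha=0$ we have $1-\pi(x)=\Psi(s)\int_x^1\nu^2$. Theorem 1(b) at $x=1-1/n$ gives the stated asymptotics. Since $\nu<1$ on $[0,1)$, we have $\Psi>1$.

Fix $x<1$. For $s\ge1$, $\nu=v$ increases strictly with $s$. For $s\le1$,
$$\frac1\nu=x+\frac{yT}{1-e^{-T}}$$
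increases strictly with $T$, and hence with $s$. Since $\Psi=1/\int_0^1\nu^2$, this proves the monotonicity. ∎
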